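\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mVD}{\mathsf{V}_{\mathrm{D}}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[On torsional rigidity and higher eigenvalues of quantum graphs]
{On torsional rigidity and higher eigenvalues\\ of compact quantum graphs}
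\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$ we determine the minimum of the $k$-th Laplacian eigenvalue among compact metric graphs with Dirichlet vertices and prescribed torsional rigidity. The minimizer consists of $k$ equal intervals; among doubly connected graphs, the minimizers consist of $k$ caterpillar graphs of equal length. The case $k=1$ is the Kohler-Jobin-type inequality of Mugnolo and Plümer. Our proof replaces rearrangement by an explicit test function, built from the solution of an obstacle problem, and by a way of cutting a graph into a tree without splitting superlevel sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks how small the eigenvalues of a quantum graph can be once its torsional rigidity is prescribed. Let $\Graph$ be a compact metric graph, with Dirichlet conditions on a non-empty vertex set $\mVD$ and natural conditions elsewhere. Let $0<\lambda_1(\Graph)\le\lambda_2(\Graph)\le\dots$ be the eigenvalues of $-\Delta_\Graph$, repeated according to multiplicity. The \emph{torsion function} $v$ and the \emph{torsional rigidity} $T(\Graph)$ are given by
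\[
-\Delta_\Graph v=\one,\qquad T(\Graph):=\int_\Graph v\ud x .
\]

Pólya and Szeg\H{o} \cite{PolSze51} conjectured that the disk has the lowest ground-state energy among planar domains of given torsional rigidity. Kohler-Jobin \cite{Koh78} proved this with a rearrangement designed for the purpose, which was later generalized by Brasco \cite{Bra14}. Mugnolo and Plümer brought this technique to metric graphs. Their main result \cite[Theorem~5.8]{MugPlu23} is the sharp bound
\begin{equation}\label{eq:MP}
\lambda_1(\Graph)\,T(\Graph)^{\frac23}\ge \pi^2\Big(\frac{\eta}{24}\Big)^{\frac23},
\end{equation}
where $\eta=1$ in general, and $\eta=2$ if $\Graph$ is doubly connected once its Dirichlet vertices are identified.

Özcan \cite{Ozc26} has since proved a version for the $p$-Laplacian, which for $p=2$ returns the general case of \eqref{eq:MP}. Inequalities of this type have also been discussed for $\delta$-conditions \cite{OzcTau24} and for combinatorial graphs \cite{BifMug23}, and a quantitative version for domains appears in \cite{AmaBarCri26}. These inequalities all concern the first eigenvalue. The minimization of higher eigenvalues under a torsional constraint was studied for domains by van den Berg and Iversen \cite{BerIve13}, who bound the number of components of a minimizer. We know of no earlier solution of this problem for metric graphs.

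We are going to prove that
\begin{equation}\label{eq:intro}
\lambda_k(\Graph)\,T(\Graph)^{\frac23}\ge \pi^2\Big(\frac{\eta\,k}{24}\Big)^{\frac23}\qquad\hbox{for all }k=1,2,\dots,
\end{equation}
for both values of $\eta$, and to find all cases of equality (see Theorem~\ref{thm:main}). The bound is attained for every $k$. It thus extends \eqref{eq:MP} to the whole spectrum, as Friedlander \cite{Fri05} did for the sharp lower bound in terms of total length. In terms of $N_\Graph(\lambda):=\#\{j:\lambda_j(\Graph)\le\lambda\}$, it reads
\begin{equation}\label{eq:count}
N_\Graph(\lambda)\le \frac{24}{\eta\pi^3}\,T(\Graph)\,\lambda^{\frac32}\qquad\hbox{for all }\lambda>0,
\end{equation}
whereas \eqref{eq:MP} says that the left-hand side vanishes when the right-hand side is less than $1$.

If a $k$-th eigenfunction has $k$ nodal domains, then \eqref{eq:intro} follows by applying \eqref{eq:MP} to each of them. On a graph with $\beta$ independent cycles, however, only $k-\beta$ nodal domains are guaranteed, even generically \cite{Ber08}. For bounds in terms of length one avoids this difficulty by cutting all cycles. That step is not available here, because cutting lowers the eigenvalues but raises the torsional rigidity. We therefore first bound $T(\Graph)$ from below by the total mass of a measure constructed on the uncut graph. Only then do we cut, and the measure stays unchanged.

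The article is organized as follows. Section~\ref{sec:basic} fixes the notation and describes the optimizers. In Section~\ref{sec:obstacle} we construct the measure from an obstacle problem (Proposition~\ref{prop:measure}); this already gives a short proof of \eqref{eq:MP}. Section~\ref{sec:surg} provides the tools for cutting and partitioning the graph. In Section~\ref{sec:spectral} we prove \eqref{eq:intro}, along with a refinement of Weyl order and an extension to $\delta$-conditions. An inequality between explicit functions is verified in Section~\ref{sec:app}.

\section{Preliminaries and notation}\label{sec:basic}

Our setting is that of \cite{MugPlu23}. All functions are real-valued, and $|E|$ is the Lebesgue measure of $E\subset\Graph$.

\begin{assumption}\label{ass:graph}
The metric graph $\Graph$ is connected, has finitely many edges, all of finite length, and has a non-empty set $\mVD$ of Dirichlet vertices.
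\end{assumption}

We write $H^1_0(\Graph)$ for the space of continuous, edgewise $H^1$ functions that vanish on $\mVD$. The operator $-\Delta_\Graph$ is associated with the form $\int_\Graph(\varphi')^2\ud x$ on this space. Since $\int_\Graph v'w'\ud x=\int_\Graph w\ud x$, every $w\in H^1_0(\Graph)$ satisfies
\begin{equation}\label{eq:J}
\cJ(w):=\int_\Graph\big(2w-(w')^2\big)\ud x=T(\Graph)-\|(v-w)'\|_{L^2}^2\le T(\Graph).
\end{equation}

Gluing or separating Dirichlet vertices changes neither the spectrum nor the torsional rigidity, and we identify graphs that differ only in this way. If all Dirichlet vertices are split into vertices of degree one, then $\Graph$ falls into connected pieces, one for each component of $\Graph\setminus\mVD$. We call them the \emph{blocks} of $\Graph$. Both $T(\Graph)$ and $N_\Graph(\lambda)$ are additive over blocks.

We call $\Graph$ \emph{doubly connected} if it has no bridge after all its Dirichlet vertices have been glued. Each block is then doubly connected, too. From now on $\eta\in\{1,2\}$ is fixed, with $\eta=2$ allowed only if $\Graph$ is doubly connected. We abbreviate
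\[
A:=\frac{\pi^2}{4},\qquad c:=\frac{\pi^3}{24}.
\]

\begin{definition}
Let $0=h_0<h_1<\dots<h_r=h$. Take vertices $\mv_0,\dots,\mv_r$, join $\mv_{j-1}$ to $\mv_j$ by exactly $\eta$ edges of length $h_j-h_{j-1}$ for each $j$, and let $\mVD=\{\mv_0\}$. The resulting graph is called an \emph{$\eta$-chain of height $h$}.
\end{definition}

A $1$-chain is an interval with one Dirichlet and one Neumann end. The $2$-chains are the caterpillar graphs of \cite{BerKenKur17,MugPlu23}; they include the interval with two Dirichlet ends.

\begin{example}\label{exa:chains}
(1) On an $\eta$-chain of height $h$ let $d:=\dist(\cdot,\mv_0)$. The torsion function is $\frac12d(2h-d)$ and the ground state is $\sin\frac{\pi d}{2h}$. Hence, if $\Graph$ consists of $k$ such chains joined at their Dirichlet vertex, then
\[
\lambda_1(\Graph)=\dots=\lambda_k(\Graph)=\frac{\pi^2}{4h^2},\qquad T(\Graph)=\frac{\eta kh^3}{3},
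\]
and \eqref{eq:intro} is an equality.

(2) Now impose natural conditions at the common vertex, and join it to a new Dirichlet vertex by $\eta$ edges of length $\varepsilon$. The new graph has a single block, and it is doubly connected if $\eta=2$. By the min-max principle $\lambda_k$ has not increased, while on the chains the torsion function has grown by a constant of order $\varepsilon$. So the constant in \eqref{eq:intro} cannot be improved by assuming that $\Graph\setminus\mVD$ is connected.
\end{example}

\section{Reduction to an obstacle problem}\label{sec:obstacle}

By scaling, it is enough to count the eigenvalues in $(0,1]$. In this section and the next one we assume the following.

\begin{assumption}\label{ass:block}
In addition to Assumption~\ref{ass:graph}, all Dirichlet vertices have degree one (so that $\Graph$ is a single block), and $\lambda_1(\Graph)\le1$.
\end{assumption}

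The following function takes over the role that the ground state plays in \cite{Koh78,Bra14,MugPlu23}.

\begin{lemma}\label{lem:obstacle}
There is $u\in H^1_0(\Graph)$ such that $0<u\le1$ on $\Graph\setminus\mVD$, the set $Z:=\{u=1\}$ is not empty, and
\begin{equation}\label{eq:weak}
\int_\Graph u'\varphi'\ud x=\int_{\Graph\setminus Z}u\varphi\ud x\qquad\hbox{for all }\varphi\in H^1_0(\Graph).
\end{equation}
The function $\theta:=\arcsin u$ is Lipschitz continuous. After inserting finitely many vertices of degree two, $u$ is on each edge either identically $1$ or strictly monotone.
\end{lemma}

\begin{proof}
Let $Q(u):=\int_\Graph((u')^2-u^2)\ud x$. By the direct method, $Q$ attains its minimum on $\{u\in H^1_0(\Graph):|u|\le1\}$, and since $Q(|u|)=Q(u)$ there is a minimizer $u\ge0$. If $\lambda_1(\Graph)<1$, the minimum is negative, so $\max u=1$ by homogeneity. If $\lambda_1(\Graph)=1$, we choose as minimizer a non-negative ground state with maximum $1$.

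For $0\le\varphi\in H^1_0(\Graph)$ and small $\varepsilon>0$ the function $u-\varepsilon\varphi$ is admissible. Therefore
\begin{equation}\label{eq:sub}
\int_\Graph u'\varphi'\ud x\le\int_\Graph u\varphi\ud x,
\end{equation}
with equality if the support of $\varphi$ avoids $Z$. So, outside $Z\cup\mVD$, the function $u$ satisfies $-u''=u$ and the Kirchhoff conditions. Being concave there, it cannot leave the value $1$ and return to it within one edge. Thus $Z$ meets the parameter interval of each edge in a connected set, and $u$ is piecewise smooth, with the stated monotonicity.

At a point $z\in Z$ all outgoing derivatives of $u$ are non-positive. Testing \eqref{eq:sub} with hat functions that concentrate at $z$ shows that their sum is non-negative. So they all vanish, and \eqref{eq:weak} follows by integration by parts. It also follows that $\theta=\frac\pi2-\dist(\cdot,Z)$ near $Z$, so that $\theta$ is Lipschitz continuous.

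At a zero of $u$ in $\Graph\setminus\mVD$ the outgoing derivatives are non-negative with sum zero, so $u$ vanishes nearby. As $\Graph\setminus\mVD$ is connected, there is no such zero.
\end{proof}

We fix $u$, $\theta$, $Z$ and the additional vertices. For $t\in[0,\frac\pi2]$ define
\begin{gather*}
a(t):=A\cos^2t-\Big(\frac\pi2-t\Big)^2=t(\pi-t)-A\sin^2t,\\
I(t):=\int_0^ta(s)\ud s,\qquad b(t):=\int_0^t\frac{a(s)}{\cos s}\ud s,\qquad m(t):=a(t)+b(t)\sin t .
\end{gather*}
With $y=\frac\pi2-t$, the function $q(t):=a(t)/\cos^2t=A-(y/\sin y)^2$ increases strictly from $0$ to $A-1$. Hence $a>0$ on $(0,\frac\pi2)$, the function $b$ is smooth on $[0,\frac\pi2]$, and
\begin{equation}\label{eq:bq}
0\le b(t)=\int_0^tq(s)\cos s\ud s\le q(t)\sin t .
\end{equation}
We also note that $a(\frac\pi2)=0$ and $2I(\frac\pi2)=c$. Finally, we introduce the finite, non-atomic measure
\[
\mu(E):=A\,|E\cap Z|+\int_{E\setminus Z}m(\theta)\ud x,\qquad E\subset\Graph .
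\]

\begin{proposition}\label{prop:measure}
The function $w:=\frac12\theta(\pi-\theta)\in H^1_0(\Graph)$ satisfies
\begin{equation}\label{eq:measure}
T(\Graph)\ge\cJ(w)=A|Z|+\int_\Graph a(\theta)\big(1+(\theta')^2\big)\ud x=\mu(\Graph).
\end{equation}
\end{proposition}

\begin{proof}
The two expressions for $a$ give $2w=a(\theta)+Au^2$ and $(w')^2=A(u')^2-a(\theta)(\theta')^2$. Moreover, \eqref{eq:weak} with $\varphi=u$ gives $\int_\Graph(u^2-(u')^2)\ud x=|Z|$. This proves the first identity. The second one follows from \eqref{eq:weak} with $\varphi=b(\theta)$, which reads
\[
\int_\Graph a(\theta)(\theta')^2\ud x=\int_{\Graph\setminus Z}b(\theta)\sin\theta\ud x .\qedhere
\]
\end{proof}

As in \cite{Fri05,BanLev17,BerKenKur17,MugPlu23}, connectivity enters the estimates through the number of points in a level set.

\begin{lemma}\label{lem:coarea}
Let $0\le\tau<\frac\pi2$, and let $K$ be a connected component of $\{\theta>\tau\}$ that meets $Z$. Then every continuous $F:[\tau,\frac\pi2]\to[0,\infty)$ satisfies
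\[
\int_{K\setminus Z}F(\theta)\big(1+(\theta')^2\big)\ud x\ge2\eta\int_\tau^{\pi/2}F(t)\ud t .
\]
\end{lemma}

\begin{proof}
Let $t\in(\tau,\frac\pi2)$ not be the value of $\theta$ at a vertex, and let $n(t)$ be the number of points of $K\cap\{\theta=t\}$. These points lie inside edges and separate $K\cap Z$ from $\mVD$. So $n(t)\ge1$, and if $n(t)=1$ then the edge in question is a bridge even after gluing $\mVD$. Thus $n(t)\ge\eta$. Now use $1+(\theta')^2\ge2|\theta'|$ and the coarea formula $\int_{K\setminus Z}F(\theta)|\theta'|\ud x=\int_\tau^{\pi/2}F(t)n(t)\ud t$.
\end{proof}

This is enough to recover the theorem of Mugnolo and Plümer, in the form needed below.

\begin{corollary}\label{cor:one}
We have $T(\Graph)\ge\mu(\Graph)\ge\eta c$. If $T(\Graph)=\eta c$, then $\Graph$ is an $\eta$-chain of height $\frac\pi2$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:measure} with Lemma~\ref{lem:coarea} for $\tau=0$ and $F=a$. Equality forces $|Z|=0$, $|\theta'|=1$ a.e., and $n(t)=\eta$ for a.e.\ $t$. In that case let $0=h_0<\dots<h_r=\frac\pi2$ be the values of $\theta$ at the vertices, and regard all points of these levels as vertices. Consecutive levels are joined by exactly $\eta$ edges of length $h_j-h_{j-1}$. At a vertex of an intermediate level, the Kirchhoff condition for $u$ says that equally many edges go up and down.

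For $\eta=1$ we obtain an interval. For $\eta=2$, each intermediate level consists of one vertex of degree four or of two vertices of degree two. The top level is a single vertex, because there are no bridges. Suppressing the intermediate vertices of degree two leaves a $2$-chain.
\end{proof}

We also need a local version of this estimate, in which part of the density $m$ is set aside for later use. It is a comparison with the sine function in the spirit of Chiti \cite{Chi82}.

\begin{lemma}\label{lem:comparison}
Let $0<\tau<\frac\pi2$, let $K$ be as in Lemma~\ref{lem:coarea}, and set
\[
\kappa:=b(\tau)\sin\tau,\qquad g(t):=m(t)-\frac{\kappa}{\sin^2t}.
\]
Then $g\ge0$ on $[\tau,\frac\pi2]$, and
\[
\int_{K\setminus Z}g(\theta)\ud x\ge\eta c-2\eta I(\tau).
\]
\end{lemma}

\begin{proof}
For $t\in[\tau,\frac\pi2]$ let
\[
B(t):=b(t)-\kappa\Big(2\sin t-\frac1{\sin t}\Big)-2b(\tau)\cos\tau\cos t .
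\]
Direct computation gives $B(\tau)=0$, $g(t)=B'(t)\cos t+B(t)\sin t$, and
\[
B'(t)=\Big(q(t)-\frac{\kappa}{\sin^2t}\Big)\cos t+2b(\tau)\sin(t-\tau).
\]
By \eqref{eq:bq} we have $\kappa/\sin^2t\le b(\tau)/\sin\tau\le q(\tau)\le q(t)$. Hence $B'$, $B$ and $g$ are non-negative.

Since $\theta=\tau$ on $\partial K$, we may take $\varphi=B(\theta)\one_K$ in \eqref{eq:weak}, and find
\begin{equation}\label{eq:testB}
\int_{K\setminus Z}B(\theta)\sin\theta\ud x=\int_{K\setminus Z}B'(\theta)\cos\theta\,(\theta')^2\ud x .
\end{equation}
Lemma~\ref{lem:coarea} and an integration by parts now yield
\begin{align*}
\int_{K\setminus Z}g(\theta)\ud x&=\int_{K\setminus Z}B'(\theta)\cos\theta\,\big(1+(\theta')^2\big)\ud x\\
&\ge2\eta\int_\tau^{\pi/2}B'(t)\cos t\ud t=\eta\int_\tau^{\pi/2}g(t)\ud t .
\end{align*}
Finally, integrating $b(t)\sin t$ by parts,
\[
\int_\tau^{\pi/2}g(t)\ud t=2\int_\tau^{\pi/2}a(t)\ud t+b(\tau)\cos\tau-\kappa\cot\tau=c-2I(\tau).\qedhere
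\]
\end{proof}

\section{Surgery along level sets}\label{sec:surg}

When $\Graph$ is cut at finitely many points, we lift functions and measures to the new graph without changing their names. We cut by Kruskal's rule for maximal spanning trees \cite{Kru56}, applied to $\theta$.

\begin{lemma}\label{lem:tree}
By finitely many cuts at points outside $\mVD$, the graph $\Graph$ can be turned into a tree $\Tree$ with the following property. For every $\tau$, the components of $\{\theta>\tau\}$ in $\Tree$ are precisely the preimages of the components of $\{\theta>\tau\}$ in $\Graph$.
\end{lemma}

\begin{proof}
If there is a cycle, let $p$ be a point at which $\theta$ attains its minimum over that cycle. Detach from $p$ one of the two edge ends that belong to the cycle. The graph stays connected, and its first Betti number drops by one. If $\theta(p)\le\tau$, the set $\{\theta>\tau\}$ is unaffected. If $\theta(p)>\tau$, the opened cycle joins the two copies of $p$ inside $\{\theta>\tau\}$, so no component is split. Repeat until no cycle is left.
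\end{proof}

In particular, Lemma~\ref{lem:comparison} holds for the components of superlevel sets in $\Tree$ with the same value of $\eta$, although $\Tree$ need not be doubly connected.

The next lemma is Friedlander's partition argument \cite{Fri05}, with length replaced by $\mu$.

\begin{lemma}\label{lem:partition}
Let $\mu$ be a non-atomic measure on a compact metric tree $\Tree$, and let $\mu(\Tree)\le N\sigma$ for some $\sigma>0$ and some integer $N\ge1$. Then there is a set $Y$ of at most $N-1$ points such that each component of $\Tree\setminus Y$ has measure at most $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $\mu(\Tree)\le\sigma$, take $Y=\emptyset$. Otherwise fix a root, and let $\Tree_y$ be the set of points whose path to the root contains $y$. The map $y\mapsto\mu(\Tree_y)$ is upper semicontinuous. So among the points with $\mu(\Tree_y)\ge\sigma$ there is one farthest from the root; call it $y$. Each component of $\Tree_y\setminus\{y\}$ is an increasing union of sets $\Tree_{y'}$ with $y'$ farther from the root, and hence has measure at most $\sigma$. The tree $(\Tree\setminus\Tree_y)\cup\{y\}$ has measure at most $(N-1)\sigma$. Apply the induction hypothesis to it and add the point $y$.
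\end{proof}

Our last tool is a Hardy-type estimate on the tree $\Tree$ of Lemma~\ref{lem:tree}, proved by the classical Riccati substitution. Paths are always understood to be injective.

\begin{lemma}\label{lem:resistance}
Let $Y\subset\Tree$ be finite and non-empty, and let $\Omega$ be a component of $\Tree\setminus Y$. Suppose that $f\in H^1(\Tree)$ vanishes on $Y$ but not identically on $\Omega$, and that
\begin{equation}\label{eq:critical}
\int_\Omega u^2(f')^2\ud x\le\int_{\Omega\cap Z}f^2\ud x .
\end{equation}
Then $\ell:=|\Omega\cap Z|>0$. If $\ell<\frac\pi2$, there is $x_0\in\Omega\cap Z$ such that every path $P$ from $x_0$ to a point of $\partial\Omega\setminus\mVD$ satisfies
\begin{equation}\label{eq:resistance}
\int_{P\setminus Z}u^{-2}\ud x\ge\cot\ell .
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is not constant on $\Omega$, so both sides of \eqref{eq:critical} are positive. Hence $\ell>0$, and $|f|$ has a positive maximum over $\overline\Omega\cap Z$, attained at some $x_0\in\Omega$. We normalize $f(x_0)=1$.

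Suppose that \eqref{eq:resistance} fails for some $P$, and choose $\ell'\in(\ell,\frac\pi2)$ with $\int_{P\setminus Z}u^{-2}\ud x<\cot\ell'$. As $\Tree$ is a tree, $P$ lies in $\Omega$ except for its endpoint, and $u>0$ on $P$. Identify $P$ with $[0,L]$, starting at $x_0$, and set
\[
\rho(s):=\int_{[0,s]\setminus Z}u^{-2}\ud x,\qquad\zeta(s):=\ell'-\big|[s,L]\cap Z\big|,\qquad X:=\frac1{\cot\zeta-\rho}.
\]
Since $0<\zeta\le\ell'$, the function $X$ is positive and Lipschitz continuous. Almost everywhere, $X'=X^2/u^2$ outside $Z$, and $X'=(1+\cot^2\zeta)X^2\ge X^2+1$ on $Z$. So $X'\ge X^2/u^2+\one_Z$. Integrating $(uf'+Xf/u)^2\ge0$ over $P$ and using $f(L)=0$, we obtain
\[
\int_Pu^2(f')^2\ud x\ge X(0)+\int_P\Big(X'-\frac{X^2}{u^2}\Big)f^2\ud x\ge X(0)+\int_{P\cap Z}f^2\ud x .
\]
This contradicts \eqref{eq:critical}, because
\[
X(0)=\tan\big(\ell'-|P\cap Z|\big)>\ell-|P\cap Z|\ge\int_{(\Omega\cap Z)\setminus P}f^2\ud x .\qedhere
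\]
\end{proof}

\section{Spectral estimates}\label{sec:spectral}

\subsection{A Kohler-Jobin Inequality for every eigenvalue}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\Graph$ satisfy Assumption~\ref{ass:graph}, and let $k\ge1$. Then
\begin{equation}\label{eq:main1}
k^{\frac23}\left(\frac{\pi}{\sqrt[3]{24}}\right)^2\le\lambda_k(\Graph)\,T(\Graph)^{\frac23}.
\end{equation}
Equality holds if and only if $\Graph$ has exactly $k$ blocks, and these are intervals of equal length with one Dirichlet and one Neumann end.

If $\Graph$ is doubly connected, then
\begin{equation}\label{eq:main2}
k^{\frac23}\left(\frac{\pi}{\sqrt[3]{12}}\right)^2\le\lambda_k(\Graph)\,T(\Graph)^{\frac23}.
\end{equation}
Equality holds if and only if $\Graph$ has exactly $k$ blocks, and these are caterpillar graphs of equal total length.
\end{theorem}

The main step is to treat a block with more than one eigenvalue in $(0,1]$.

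\begin{lemma}\label{lem:many}
Let $\Graph$ satisfy Assumption~\ref{ass:block}, and suppose that $N:=N_\Graph(1)\ge2$. Then $\mu(\Graph)>N\eta c$.
\end{lemma}

\begin{proof}
Let $\Tree$ be the tree of Lemma~\ref{lem:tree}. By Lemma~\ref{lem:partition} there is a set $Y\subset\Tree$ of at most $N-1$ points such that every component $\Omega$ of $\Tree\setminus Y$ satisfies
\begin{equation}\label{eq:small}
\mu(\Omega)\le\frac{\mu(\Graph)}N<\mu(\Graph).
\end{equation}
In particular $Y\ne\emptyset$. It suffices to find one component with $\mu(\Omega)>\eta c$.

\emph{Step 1: choice of the component.} Some non-zero linear combination $\varphi$ of the first $N$ eigenfunctions of $\Graph$ vanishes on $Y$. Near a Dirichlet vertex $\mv$, the function $u$ is a positive multiple of $\sin\dist(\cdot,\mv)$, while $\varphi$ is smooth with $\varphi(\mv)=0$. Hence $f:=\varphi/u$ extends to a function in $H^1(\Graph)$. Dirichlet vertices are leaves, so deleting them from $Y$ does not affect \eqref{eq:small}. We may thus assume that $Y\cap\mVD=\emptyset$, and then $f=0$ on $Y$.

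We have $(\varphi')^2=u^2(f')^2+u'(uf^2)'$. Testing \eqref{eq:weak} with $uf^2$ gives the ground-state representation
\begin{equation}\label{eq:gst}
\int_\Graph u^2(f')^2\ud x-\int_Zf^2\ud x=\int_\Graph\big((\varphi')^2-\varphi^2\big)\ud x\le0 .
\end{equation}
The left-hand side is a sum over the components of $\Tree\setminus Y$. So there is a component $\Omega$ on which $f\not\equiv0$ and \eqref{eq:critical} holds. Let $\ell=|\Omega\cap Z|$. If $\ell>\frac\pi3$, then $\mu(\Omega)\ge A\ell>2c$ and we are done. We therefore assume that $\ell\le\frac\pi3$, and take $x_0$ from Lemma~\ref{lem:resistance}.

\emph{Step 2: choice of a level.} For $p\in\partial\Omega$ let $P_p$ be the path in $\Tree$ from $x_0$ to $p$. Set
\[
\tau:=\max_{p\in\partial\Omega}\ \min_{P_p}\theta ,
\]
and let $P$ be a path for which the maximum is attained. Since $\partial\Omega\subset Y$, the path $P$ avoids $\mVD$. Hence $\tau>0$ and \eqref{eq:resistance} holds. In particular $P\not\subset Z$, so that $\tau<\frac\pi2$.

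Let $K$ be the component of $\{\theta>\tau\}$ in $\Tree$ that contains $x_0$. If $K$ contained some $p\in\partial\Omega$, it would contain $P_p$, contrary to the definition of $\tau$. Hence $K\subset\Omega$. By Lemma~\ref{lem:tree}, we may apply Lemma~\ref{lem:comparison} to $K$.

\emph{Step 3: the mass of $\Omega$.} Let $\kappa$ and $g$ be as in Lemma~\ref{lem:comparison}. On $K\cup P$ we have $\theta\ge\tau$, so both terms in $m(\theta)=g(\theta)+\kappa u^{-2}$ are non-negative there. Consequently
\begin{align*}
\mu(\Omega)&\ge A\ell+\int_{K\setminus Z}g(\theta)\ud x+\kappa\int_{P\setminus Z}u^{-2}\ud x\\
&\ge\eta c+\Big(A\ell+b(\tau)\sin\tau\cot\ell-2\eta I(\tau)\Big).
\end{align*}
As $\eta\le2$, the bracket is positive by Lemma~\ref{lem:calculus} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying all lengths by $s$ multiplies $\lambda_k$ by $s^{-2}$ and $T$ by $s^3$. So we may assume that $\lambda_k(\Graph)=1$, and we have to show that $T(\Graph)\ge k\eta c$.

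Let $\Graph_1,\dots,\Graph_r$ be the blocks of $\Graph$, and let $N_i:=N_{\Graph_i}(1)$. Then
\[
T(\Graph_i)\ge N_i\,\eta c\qquad\hbox{for all }i.
\]
Indeed, for $N_i=0$ this is trivial and strict. For $N_i=1$ it is Corollary~\ref{cor:one}. For $N_i\ge2$ it holds, again strictly, by Proposition~\ref{prop:measure} and Lemma~\ref{lem:many}. Since $\sum_iN_i\ge k$, summation gives the claim.

Equality forces $N_i=1$ and $T(\Graph_i)=\eta c$ for all $i$, as well as $r=k$. By Corollary~\ref{cor:one} every block is then an $\eta$-chain of height $\frac\pi2$. The converse is Example~\ref{exa:chains}.(1).
\end{proof}

\begin{remark}
The literal counterpart of Theorem~\ref{thm:main} for domains would say that $k$ equal balls minimize $\lambda_k^{(d+2)/2}T$ in $\mathbb R^d$. This is false in general. For a ball in $\mathbb R^5$ we have, in terms of Bessel zeros,
\[
(\lambda_6/\lambda_1)^{7/2}=(j_{5/2,1}/j_{3/2,1})^7\approx5.71<6,
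\]
so that for $k=6$ one ball does better than six.
\end{remark}

\subsection{Two extensions}

For a fixed graph $N_\Graph(\lambda)$ grows like $\lambda^{1/2}$, more slowly than the right-hand side of \eqref{eq:count}. Our proof gives a stronger bound, which has this order of growth. For $H>0$ let
\[
T_H(\Graph):=\sup\{\cJ(w):w\in H^1_0(\Graph),\ 0\le w\le H\}\le\min\{T(\Graph),\,2H|\Graph|\}.
\]

\begin{corollary}
Under Assumption~\ref{ass:graph}, for all $\lambda>0$,
\[
N_\Graph(\lambda)\le\frac{24}{\eta\pi^3}\,\lambda^{\frac32}\,T_{\pi^2/(8\lambda)}(\Graph).
\]
\end{corollary}

\begin{proof}
By scaling we may take $\lambda=1$. On each block with $N_i\ge1$ use the function $w$ of Proposition~\ref{prop:measure}, and on the other blocks set $w=0$. Then $0\le w\le\frac{\pi^2}8$, and $\cJ(w)\ge\eta cN_\Graph(1)$ by Corollary~\ref{cor:one} and Lemma~\ref{lem:many}.
\end{proof}

Next, following \cite{OzcTau24}, we impose $\delta$-conditions of strengths $\alpha_\mv\ge0$ at the vertices outside $\mVD$. This adds $\sum_\mv\alpha_\mv\varphi(\mv)^2$ to the quadratic form. It raises the eigenvalues and lowers the torsional rigidity, so monotonicity says nothing about their product.

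\begin{proposition}
Under Assumption~\ref{ass:graph}, the inequality \eqref{eq:main1} and, in the doubly connected case, \eqref{eq:main2} remain valid if $\lambda_k$ and $T$ both refer to the Laplacian with Dirichlet conditions on $\mVD$ and non-negative $\delta$-conditions elsewhere.
\end{proposition}

\begin{proof}
We list the changes. Lemma~\ref{lem:obstacle} holds with $\sum_\mv\alpha_\mv u(\mv)\varphi(\mv)$ added to the left-hand side of \eqref{eq:weak}. The proof is the same, since the sum of the outgoing derivatives at a point of $Z$ is still non-negative. The computation in Proposition~\ref{prop:measure} now gives $\mu(\Graph)\ge\int_\Graph a(\theta)(1+(\theta')^2)\ud x\ge\eta c$ and
\[
T\ge\cJ(w)-\sum_\mv\alpha_\mv w(\mv)^2=\mu(\Graph)+\sum_\mv\alpha_\mv\big(Au^2-u\,b(\theta)-w^2\big)(\mv).
\]
The last sum is non-negative, because the Cauchy--Schwarz inequality yields
\[
w^2=\Big(\int_0^\theta\big(\tfrac\pi2-t\big)\ud t\Big)^2\le\int_0^\theta\cos t\ud t\int_0^\theta\frac{(\frac\pi2-t)^2}{\cos t}\ud t=u\big(Au-b(\theta)\big).
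\]
In \eqref{eq:testB} the sign $=$ becomes $\ge$, which is the direction needed for Lemma~\ref{lem:comparison}. In \eqref{eq:gst} the middle expression gains the term $\sum_\mv\alpha_\mv\varphi(\mv)^2$, and the left-hand side is unchanged. The remaining arguments apply as they stand.
\end{proof}

\section{Appendix: An elementary inequality}\label{sec:app}

It remains to prove the inequality used at the end of the proof of Lemma~\ref{lem:many}. It involves only the explicit functions $a$, $b$, $I$ of Section~\ref{sec:obstacle}.

\begin{lemma}\label{lem:calculus}
For $0<t<\frac\pi2$ and $0<\ell\le\frac\pi3$ we have
\[
A\ell+b(t)\sin t\,\cot\ell>4I(t).
\]
\end{lemma}

\begin{proof}
Let $M(t):=\frac1{\sin t}\int_0^ta(s)\cos s\ud s$. The Cauchy--Schwarz inequality gives $I(t)^2\le M(t)\,b(t)\sin t$. The function $(\ell^{-1}-\cot\ell)/\ell$ has a power series with non-negative coefficients, and its value at $\frac\pi3$ is $0.3605\ldots$. Hence $\cot\ell\ge\ell^{-1}-0.361\,\ell$.

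It now suffices to find, for each $t$, numbers $\overline M\ge M(t)$ and $\overline I\ge I(t)$ with
\begin{equation}\label{eq:goal}
S:=4\overline M+0.361\,\overline I^{\,2}/\,\overline M<A=2.4674\ldots.
\end{equation}
Indeed, with $\kappa_0:=I(t)^2/\overline M\le b(t)\sin t$ we then obtain
\[
A\ell+b(t)\sin t\cot\ell\ge(A-0.361\kappa_0)\ell+\frac{\kappa_0}\ell>4\overline M\ell+\frac{I(t)^2}{\overline M\ell}\ge4I(t).
\]

Writing $y=\frac\pi2-t$, we have the closed forms
\begin{align*}
I(t)&=\frac{\pi^2}8(t+\sin t\cos t)+\frac{y^3}3-\frac{\pi^3}{24},\\
M(t)&=\frac{\pi^2}{12}(2+\cos^2t)+2-y^2-\frac{\pi-2y\cos t}{\sin t}.
\end{align*}
They give the following values, each with an error below $10^{-4}$:
\[
\begin{array}{c|cccccc}
t&0.836&0.94&1&1.08&1.2&\pi/2\\\hline
a(t)&0.5691&0.4604&&&&\\
M(t)&0.5685&0.5643&0.5588&0.5493&0.5331&\\
I(t)&&0.5390&0.5647&0.5927&0.6222&0.64596
\end{array}
\]
Here $I(\frac\pi2)=\frac{\pi^3}{48}<0.646$.

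The function $I$ is increasing. As for $M$, note that $a'(t)=2y-A\sin2y$ changes sign exactly once on $(0,\frac\pi2)$, from positive to negative, and that $a'(\frac\pi4)<0$. Moreover,
\[
\big((a-M)\sin t\big)'=a'\sin t,\qquad M'=(a-M)\cot t,
\]
and $(a-M)\sin t$ vanishes at $0$ and is negative at $\frac\pi2$. So $a-M$ has exactly one zero $t_*\in(0,\frac\pi2)$, and $M$ increases before $t_*$ and decreases after it. The table shows that $0.836<t_*<0.94$. Therefore $M$ is decreasing on $[0.94,\frac\pi2]$, and
\[
\max M=a(t_*)<a(0.836)<0.57 .
\]
The following choices are thus admissible, and each satisfies \eqref{eq:goal}:
\[
\begin{array}{c|ccccc}
t\in&(0,0.94]&[0.94,1]&[1,1.08]&[1.08,1.2]&[1.2,\pi/2)\\\hline
\overline M&0.570&0.565&0.559&0.550&0.534\\
\overline I&0.540&0.565&0.593&0.623&0.646\\
S<&2.465&2.464&2.464&2.455&2.419
\end{array}
\]
These intervals cover $(0,\frac\pi2)$, so the lemma follows.
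\end{proof}

\end{document}
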